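\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{{\rm e}}

\begin{document}
\title{On chaotic solutions for the $b$-family of peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study positive three-peakon solutions of the $b$-family on a circle, for $b>1$ and arbitrary $\kappa$. Their dynamics has zero topological entropy for all periods if and only if $b=2$ or $b=3$. For every other $b>1$ it contains a Smale horseshoe when the period is large. If also $b\neq3/2$, it contains one for every period. In these cases the total momentum and one product invariant generate all translation-invariant analytic first integrals. This proves, for three periodic peakons, the non-integrability expected by Degasperis, Holm and Hone.

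\section{Introduction}
The subject of this paper is the $b$-family of peakon equations \cite{HS,DHH}
\begin{equation}\label{pde}
u_t+b\kappa u_x-u_{xxt}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx}.
\end{equation}
Each member has weak solutions made of finitely many peaked waves, whose amplitudes and positions obey ordinary differential equations.

The value $b=2$ gives the Camassa--Holm equation \cite{CH}, and $b=3$ gives the Degasperis--Procesi equation \cite{DP,DHH0}. Both have Lax pairs, and so do their peakon systems. Symmetry and prolongation tests single out these two values \cite{MN,HW}. Those tests concern the local structure of Eq. (\ref{pde}), and they do not decide whether the finite-dimensional peakon systems are integrable.

Zhaqilao \cite{Z} solved the two-peakon system for $b=1,2$, gave a particular solution for other $b$, and proposed the study of $N\ge3$ peakons. Two peakons cannot detect integrability, since their motion is integrable for every $b$ \cite{DHH}. Degasperis, Holm and Hone \cite{DHH,HH} found a Hamiltonian structure for all $N$, and expected integrability for $N\geq3$ only when $b=2,3$; see also \cite{HL}. They introduced a quadratic quantity that seems not to be conserved for other $b$. Lundmark \cite{Lu} gave a product invariant on the line. Recently Chen and Qiao \cite{CQ} bounded the growth of the quadratic quantity and deduced orbital stability of peakons for $b>1$. We know of no published proof of non-integrability or chaos for these peakon systems.

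Our purpose is to prove both, for three peakons on a circle. The mechanism is that of an anti-integrable limit \cite{BT,Bo}: a triple collision changes the wave speeds, and a long flight amplifies the change. We make it rigorous by the method of stretching along paths \cite{KY,PZ}. In section 2 we derive the periodic system, state the main theorem, and prove it for arbitrary periods and for large periods in turn. Section 3 contains the conclusions.

\section{Periodic multi-peakon solutions to the $b$-family of peakon equations}

\subsection{Three-peakon dynamical system on a circle}
Let $\beta=b-1>0$, $L>0$, $S=\sinh(L/2)$ and $g(x)=\sum_{n\in\mathbb Z}\e^{-|x+nL|}$. The $L$-periodic function $u=\sum_{j=1}^Np_jg(x-q_j)-\kappa$ is a weak solution of Eq. (\ref{pde}) when
\begin{equation}\label{N}
\dot q_j=\sum_kp_kg(q_j-q_k)-\kappa,\qquad \dot p_j=-\beta p_j\sum_{k\ne j}p_kg'(q_j-q_k).
\end{equation}
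This is the system of \cite{DHH,Z} with the periodic kernel. The constant $\kappa$ only adds a common drift, so we put $\kappa=0$.

Take $N=3$, $p_j>0$, $q_j<q_{j+1}$ and $q_{j+3}=q_j+L$. The gaps $\ell_j=q_{j+1}-q_j$ have sum $L$. For $0\le x\le L$ put
\[
y(x)=g(0)-g(x)=\frac{\cosh\frac L2-\cosh(\frac L2-x)}{S},\qquad h(x)=y'(x)=\frac{\sinh(\frac L2-x)}S .
\]
Note that $0\le y<1$. With $y_j=y(\ell_j)$, $h_j=h(\ell_j)$ and indices modulo 3, the system modulo translations is
\begin{equation}\label{ode}
\dot p_j=\beta p_j(p_{j-1}h_{j-1}-p_{j+1}h_j),\qquad
\dot\ell_j=(p_{j+1}-p_j)y_j+p_{j+2}(y_{j+2}-y_{j+1}).
\end{equation}
Define
\[
P=\sum_jp_j,\qquad K=\prod_jp_j(1-\e^{-\ell_j})^\beta,\qquad J=\sum_jp_jp_{j+1}y_j^\beta .
\]
Here $K$ and $J$ are periodic versions of the quantities in \cite{Lu} and \cite{DHH,CQ}.

\begin{lemma}\label{inv}
$P$ and $K$ are conserved. For some $\bar y$ between $\min y_j$ and $\max y_j$,
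\begin{equation}\label{J}
\dot J=-\tfrac12\beta(\beta-1)(\beta-2)\,\bar y^{\beta-3}p_1p_2p_3\,(y_1-y_2)(y_2-y_3)(y_3-y_1).
\end{equation}
\end{lemma}
\begin{proof}
Clearly $\dot P=0$. The addition formulas give $y_j\coth(\ell_j/2)=1+h_j$ and
\begin{equation}\label{diff}
y_{j+1}-y_{j+2}=\frac2S\sinh\frac{\ell_j}2\sinh\frac{\ell_{j+1}-\ell_{j+2}}2=(h_{j+2}-h_{j+1})\tanh\frac{\ell_j}2 .
\end{equation}
Hence
\[
\frac d{dt}\sum_j\ln\sinh\frac{\ell_j}2=\sum_jh_j(p_{j+1}-p_j)=-\frac1\beta\frac d{dt}\sum_j\ln p_j .
\]
Since $\sum\ell_j=L$, this gives $\dot K=0$. The same identities give
\[
\frac d{dt}\ln(p_1p_2y_1^\beta)=\beta p_3\Big[h_3-h_2+\frac{h_1(y_3-y_2)}{y_1}\Big]=\beta p_3\frac{y_2-y_3}{y_1}.
\]
Thus $\dot J=\beta p_1p_2p_3\sum_jy_j^{\beta-1}(y_{j+1}-y_{j+2})$. The sum equals $-(y_1-y_2)(y_2-y_3)(y_3-y_1)$ times the second divided difference of $y^{\beta-1}$.
\end{proof}

Rescaling time, we take $P=1$. The phase space is then a product of two open triangles. On it $\ln K$ is strictly concave and tends to $-\infty$ at the boundary. The maximum is at the symmetric state $p_j=1/3$, $\ell_j=L/3$, and every lower level set $\Sigma_K$ is an analytic three-sphere. In particular, solutions are global.

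There is no rest point on $\Sigma_K$. Indeed, $\dot\ell_j=0$ for all $j$ means that $u(q_j)$ has a common value $u_0$. The one-sided slopes of $u$ at $q_j$ are then $u_0\tanh(\ell_{j-1}/2)$ and $-u_0\tanh(\ell_j/2)$. Their sum vanishes if $\dot p_j=0$, and their difference is $2p_j$. So a rest point is symmetric.

Let $h_{\rm top}(K,L)$ be the topological entropy of the flow $\varphi^t$ of (\ref{ode}) on $\Sigma_K$.

\begin{theorem}\label{main}
Let $b>1$.
\begin{itemize}
\item[(i)] If $b\notin\{3/2,2,3\}$ and $L>0$, there is $c>0$ such that, for all sufficiently small $K$,
\[
h_{\rm top}(K,L)\ge c\,\frac{\ln|\ln K|}{(\ln K)^2}.
\]
\item[(ii)] If $b\notin\{2,3\}$ and $0<K<1/27$, there is $c>0$ such that $h_{\rm top}(K,L)\ge c/L$ for all sufficiently large $L$.
\item[(iii)] If $b\in\{2,3\}$, then $h_{\rm top}(K,L)=0$ for all $K$ and $L$.
\end{itemize}
\end{theorem}

Cyclic relabelling acts freely on $\Sigma_K$, and passing to the quotient does not change the entropy. In the proofs of (i) and (ii) we identify relabelled states.

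\subsection{A criterion for positive entropy}
The next lemma is a form of the crossing argument of \cite{KY,PZ}.

\begin{lemma}\label{str}
Let $\Gamma\subset\Sigma_K$ be a surface transverse to the flow, and let $R_1,\dots,R_m\subset\Gamma$ be disjoint compact sets. Let $\tau:\bigcup R_i\to(0,\tau_*]$ be continuous, with $G(z)=\varphi^{\tau(z)}z\in\Gamma$. Let $\mathcal C$ be a nonempty family of paths in $\Gamma$. Suppose that every path in $\mathcal C$ has, for each $i$, a subpath in $R_i$ whose image under $G$ belongs to $\mathcal C$. Then $h_{\rm top}\ge(\ln m)/\tau_*$.
\end{lemma}
\begin{proof}
Nested subpaths give, for each word $i_0\dots i_{n-1}$, a point $z$ with $G^rz\in R_{i_r}$ for $r<n$. Suppose that two such orbits stay $\rho$-close on $[0,n\tau_*]$, where $\rho$ is small and independent of $n$.

We claim that their $r$-th return times and return points differ by at most $C\rho$. If this holds for $r$, the two points lie in the same $R_i$. By uniform continuity of $\tau$, the next return times are close. A flow box around $\Gamma$ then restores the bound $C\rho$ with the same $C$. So the two words agree. Hence there are $m^n$ orbits that are $(n\tau_*,\rho)$-separated.
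\end{proof}

\subsection{Three-peakon solutions of arbitrary period}
We prove Theorem \ref{main}(i). Fix $L$ and $\beta\notin\{1/2,1,2\}$. Define $T$, $\mu$ and $\varepsilon$ by
\[
K=(8S^3\e^{-L/2-T})^\beta,\qquad \mu=\min(\beta,1),\qquad \varepsilon=\e^{-\mu T/4},
\]
so that $K\to0$ means $T\to\infty$.

The solutions we construct consist of one large wave and two very small ones. Near a time $s_n$, peakon $n$ hands the large amplitude to peakon $n+1$. Near a later time $r_n$ it travels leftwards around the circle, as seen from the large wave. It receives the large amplitude again near $s_{n+2}$. The delay between the two small waves turns out to obey a recurrence, which we study first.

\medskip\noindent{\bf Step 1. The recurrence.}
Put $\gamma_i=\beta$ for even $i$ and $\gamma_i=1$ for odd $i$, and consider
\begin{equation}\label{rec}
X_{i+1}-2X_i+X_{i-1}=2\lambda_i,\qquad \lambda_i=\gamma_i^{-1}\ln(1+\e^{-\gamma_iX_i}).
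\end{equation}
In exponential variables this is the rank two mutation map with real exponents $2\beta$ and $2/\beta$, a member of the class studied in \cite{MO}. Let $\gamma=\max(\beta,1/\beta)$, and choose $\iota\in\{0,1\}$ with $\gamma_\iota=\max(\beta,1)$.

\begin{lemma}\label{scat}
For $|\xi|\le3$ and large $k$ there is a solution of (\ref{rec}), continuous in $\zeta=(\xi,k)$, such that
\[
X_{\iota+i}=\xi-ki+O(\e^{-\mu k|i|})\ \ (i\to-\infty),\qquad
X_{\iota+i}=\xi_++k_+i+O(\e^{-\mu k_+i})\ \ (i\to+\infty).
\]
The remainders are locally uniform in $\zeta$, and $\xi_+,k_+$ are continuous. As $k\to\infty$, uniformly in $\xi$,
\begin{equation}\label{kick}
\mu(k_+-k)=2\e^{-\mu k}\big(\Phi(\mu\xi)+o(1)\big),\qquad
\Phi(x)=2\sinh x-\Big(2\cosh\frac{\gamma x}2\Big)^{2/\gamma}\tanh\frac{\gamma x}2 .
\end{equation}
\end{lemma}
\begin{proof}
For $i\le0$ solve $X_{\iota+i}=\xi-ki+2\sum_{m<i}(i-m)\lambda_{\iota+m}$. For large $k$ the right side is a contraction on the sequences within distance 1 of $\xi-ki$. Continue the solution by (\ref{rec}).

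Put $Y_i=\mu X_{\iota+i}$. This satisfies (\ref{rec}) with exponent $\gamma>1$ at even $i$ and exponent 1 at odd $i$. Let $\eta=\e^{-\mu k}$, $x=Y_0=\mu\xi+O(\eta)$ and $\psi(x)=\gamma^{-1}\ln(1+\e^{-\gamma x})$. Then
\[
a:=Y_{-1}-Y_0=\mu k-2\eta\e^{-x}+O(\eta^2),\qquad Y_1=x-a+2\psi(x),
\]
\[
Y_2=-x+\Delta,\qquad \Delta=2\ln(1+\e^{Y_1})=2\eta\Big(2\cosh\frac{\gamma x}2\Big)^{2/\gamma}+O(\eta^2).
\]
Since $\psi(-x)-\psi(x)=x$ and $1+2\psi'(-x)=-\tanh(\gamma x/2)$, we get
\[
Y_3-Y_2=a-\Delta\tanh\frac{\gamma x}2+O(\eta^2),\qquad Y_3=\mu k-x+O(\eta).
\]
The sequence is convex, so from here on it grows at least linearly and the forcing terms decay exponentially. This gives the asymptotics as $i\to+\infty$, the continuity, and $\mu k_+=Y_3-Y_2+2\eta\e^x+O(\eta^2)$. Formula (\ref{kick}) follows.
\end{proof}

The function $\Phi$ is odd, and $\Phi'(0)=(4-\gamma4^{1/\gamma})/2$. The function $\gamma4^{1/\gamma}$ first decreases and then increases, and it equals 4 at $\gamma=1,2$. Our hypothesis on $\beta$ excludes these two values, so $\Phi'(0)\ne0$.

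Fix $\xi_0\in(0,1]$ with $\Phi(\mu\xi_0)\neq0$. For each large $k_0$ there is then $\delta\in(0,1/2)$ such that the rectangle
\[
Q=[-\xi_0,\xi_0]\times[k_0-\delta,k_0+\delta]
\]
has the following property:
\begin{equation}\label{sides}
k_+>k_0+\delta\ \text{ on one of the sides }\xi=\pm\xi_0,\qquad k_+<k_0-\delta\ \text{ on the other.}
\end{equation}
We fix $k_0$ in Step 4. From now on the constants in $O(\cdot)$ may depend on $k_0$ but not on $T$. The constants $C_0,C_1$ depend only on $\beta$ and $L$.

\medskip\noindent{\bf Step 2. An approximate solution.}
A \emph{schedule} is a pair of strictly increasing sequences $(s_n)$, $(r_n)$, $n\in\mathbb Z$, such that $r_n-s_n$ and $s_{n+2}-r_n$ are $T/2+O(1)$. Put $\Lambda_a(d)=-a^{-1}\ln(1-\e^{-ad})$. The \emph{matching conditions} are
\begin{align}
r_n-s_n+\Lambda_\beta(s_n-s_{n-1})&=s_{n+2}-r_n+\Lambda_\beta(s_{n+3}-s_{n+2})+O(\varepsilon),\label{m1}\\
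s_n-r_{n-2}+\Lambda_1(r_{n-2}-r_{n-3})&=r_n-s_n+\Lambda_1(r_{n+1}-r_n)+O(\varepsilon).\label{m2}
\end{align}
Define $\sigma_n(t)$, $\pi_n(t)$ and $x_n(t)\in(0,L)$ by
\[
\sigma_n=\frac1{1+\e^{-\beta(t-s_n)}},\qquad \pi_n=\sigma_{n-1}-\sigma_n,\qquad
\frac{\sinh(x_n/2)}{\sinh((L-x_n)/2)}=\e^{t-r_n}.
\]
Then
\[
\dot\sigma_n=\beta\sigma_n(1-\sigma_n),\qquad \dot x_n=y(x_n)=2S\e^{-|t-r_n|}\big(1+O(\e^{-|t-r_n|})\big).
\]
Let $A_n=(\e^{\beta s_n}-\e^{\beta s_{n-1}})\e^{-\beta r_n}$ and $B_n=(\e^{-r_n}-\e^{-r_{n+1}})\e^{s_n}$. For $n\equiv j\pmod 3$ define
\[
\begin{array}{lll}
{\rm(a)}&\hat p_j=\pi_n&\text{for } r_{n-3}+T/4\le t<r_n-T/4,\\[2pt]
{\rm(b)}&\hat p_j=A_n\big(2S/y(x_n)\big)^\beta&\text{for } r_n-T/4\le t<r_n+T/4,\\[2pt]
{\rm(c)}&\hat\ell_j=x_n-x_{n+1}&\text{for } s_n+T/4\le t<s_{n+3}-T/4,\\[2pt]
{\rm(d)}&\hat\ell_j=2SB_n\big(\sigma_n(1-\sigma_n)\big)^{-1/\beta}&\text{for } s_n-T/4\le t<s_n+T/4.
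\end{array}
\]

We work in the logarithmic coordinates $Z=(\ln p_j,\ln\ell_j)\in\mathbb R^6$. Let $\Pi Z$ be the state obtained by exponentiating and then normalizing the two sums to 1 and $L$. Solutions of (\ref{ode}) satisfy $\dot Z=V(\Pi Z)$, where $V=(\dot p_j/p_j,\dot\ell_j/\ell_j)$.

If $H$ is the odd $L$-periodic extension of $h|_{(0,L)}$, then
\begin{equation}\label{V}
\frac{\dot p_j}{p_j}=\beta\sum_{k\ne j}p_kH(q_j-q_k),\qquad
\frac{\dot\ell_j}{\ell_j}=-\frac1{\ell_j}\int_{q_j}^{q_{j+1}}\sum_kp_kH(x-q_k)\,dx .
\end{equation}
So $V$ is smooth on the \emph{closed} product of triangles. Put $\chi=(1-\max p_j)+(L-\max\ell_j)$. Changing $Z$ by $W$, with $|W|\le1$, multiplies each coordinate by $1+O(|W|)$, and the largest coordinate in each triangle is determined by the other two. Hence
\begin{equation}\label{lip}
|V(\Pi(Z+W))-V(\Pi Z)|\le C_0\,\chi(\Pi Z)\,|W|.
\end{equation}

\begin{lemma}\label{app}
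Between its jumps, $\hat Z=(\ln\hat p_j,\ln\hat\ell_j)$ satisfies $d\hat Z/dt=V(\Pi\hat Z)+O(\varepsilon)$. The jumps at $r_n\pm T/4$ and $s_n\pm T/4$ are $O(\varepsilon)$ if (\ref{m1}) and (\ref{m2}) hold for this $n$. Moreover,
\begin{equation}\label{chi}
\chi(\Pi\hat Z)\le C_0\sum_n\big[\sigma_n(1-\sigma_n)+y(x_n)\big]+O(\varepsilon).
\end{equation}
\end{lemma}
\begin{proof}
Up to factors $1+O(\varepsilon)$, we have
\begin{align*}
\pi_n&=(\e^{\beta s_n}-\e^{\beta s_{n-1}})\e^{-\beta t}&&\text{at }t=r_n-T/4,\\
\pi_{n+3}&=(\e^{-\beta s_{n+2}}-\e^{-\beta s_{n+3}})\e^{\beta t}&&\text{at }t=r_n+T/4,\\
x_n-x_{n+1}&=2S(\e^{-r_n}-\e^{-r_{n+1}})\e^{t}&&\text{at }t=s_n+T/4,\\
x_{n-3}-x_{n-2}&=2S(\e^{r_{n-2}}-\e^{r_{n-3}})\e^{-t}&&\text{at }t=s_n-T/4.
\end{align*}
The first two lines match (b), by the definition of $A_n$ and (\ref{m1}). The last two match (d), by the definition of $B_n$ and (\ref{m2}). This bounds the jumps.

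Write $\approx$ for equality up to an additive $O(\varepsilon)$. Consider the auxiliary state with amplitudes $p_j^0=\sum_{m\equiv j}\pi_m$ and positions
\[
q_n=\sum_{i\ge1}(L-x_{n-3i})-\sum_{i\ge0}x_{n+3i}.
\]
It has $\sum p_j^0=1$, $q_{n+3}=q_n+L$, and gaps $\ell_j^0=\sum_{m\equiv j}(x_m-x_{m+1})>0$.

We have $\pi_m\approx0$ unless $s_{m-1}-T/4\le t\le s_m+T/4$, and on that interval $q_m\approx0$. So, when $V$ is evaluated at the auxiliary state by (\ref{V}), we may put $q_m=0$ in the term with weight $\pi_m$, once its side relative to the point of evaluation has been fixed. The four cases are as follows.

\smallskip
(a) Here $\sigma_{n-3}\approx1$, $\sigma_{n+2}\approx0$ and $q_n\approx0$. Only $|m-n|\le2$ contributes. So $p_j^0\approx\pi_n$, and the relevant component of $V$ is approximately
\[
\beta\sum_m\pi_m\,{\rm sgn}(n-m)=\beta(1-\sigma_{n-1}-\sigma_n)=\dot\pi_n/\pi_n .
\]

(b) Here $\sigma_n\approx1$, $\sigma_{n+2}\approx0$ and $q_n\approx-x_n$. Only $m=n+1,n+2$ contribute. So $p_j^0\approx0\approx\hat p_j$, and the component is approximately $-\beta h(x_n)=d\ln\hat p_j/dt$.

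(c) Here $\sigma_n\approx1$, $\sigma_{n+3}\approx0$, $q_n\approx-x_n$ and $q_{n+1}\approx-x_{n+1}$. Only $n+1\le m\le n+3$ contributes. So $\ell_j^0\approx\hat\ell_j$, and the component is approximately the mean of $h$ on $[x_{n+1},x_n]$. This mean is
\[
\frac{y(x_n)-y(x_{n+1})}{x_n-x_{n+1}}=\frac{d}{dt}\ln\hat\ell_j .
\]

(d) Here $\sigma_{n-3}\approx1$, $\sigma_{n+3}\approx0$ and $q_n\approx0\approx q_{n+1}$. So $\ell_j^0\approx0\approx\hat\ell_j$. The weights on the right and left of the gap are approximately $\sigma_n$ and $1-\sigma_n$. The component is therefore approximately $2\sigma_n-1=d\ln\hat\ell_j/dt$.

\smallskip
Thus $\Pi\hat Z\approx(p^0,\ell^0)$. Since $V$ is Lipschitz on the closed phase space, the residual is $O(\varepsilon)$.

Finally, choose $n$ with $\sigma_{n-1}\ge1/2>\sigma_n$. Then $1-\pi_n\le2\sum_m\sigma_m(1-\sigma_m)$. Choosing instead $n$ with $x_n\ge L/2>x_{n+1}$ gives $L-(x_n-x_{n+1})\le C_0\sum_my(x_m)$. This proves (\ref{chi}).
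\end{proof}

\noindent{\bf Step 3. Schedules from the recurrence.}
Let $X$ be the solution of Lemma \ref{scat} with data $\zeta$, and put $d_i=X_i+\lambda_i$. Then
\[
\e^{\gamma_id_i}=1+\e^{\gamma_iX_i},\qquad d_i>0,\qquad \lambda_i=\Lambda_{\gamma_i}(d_i).
\]
Define $t_0=0$ and
\begin{equation}\label{t}
t_{i+1}-t_i=\tfrac12(T-\lambda_i-\lambda_{i+1}+d_i-d_{i+1}).
\end{equation}
By (\ref{rec}), the second difference of $d$ at $i$ is $\lambda_{i+1}+\lambda_{i-1}$. Hence that of $t$ is $-\lambda_{i+1}$, and that of $t+d$ is $\lambda_{i-1}$. For odd $n$ set
\begin{equation}\label{sch}
s_n=t_{n-1},\qquad r_n=t_n,\qquad s_{n+1}=t_{n-1}+d_{n-1},\qquad r_{n+1}=t_n+d_n .
\end{equation}

As long as $d_i\le T/2+O(1)$, the differences $s_{n+1}-s_n$ and $r_{n+1}-r_n$ with $n$ even are at least $T/2-O(1)$. Their terms in (\ref{m1})--(\ref{m2}) are therefore $O(\varepsilon)$. What remains of (\ref{m1})--(\ref{m2}) is the second difference formula for $t$ when $n$ is odd, and that for $t+d$ when $n$ is even. So the matching conditions hold.

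After the delay reaches $T/2$, the two small waves approach each other again with their roles exchanged. Let $M$ be an integer with $|T/(2M+1)-k_0|\le\delta/2$, and put
\begin{equation}\label{F}
F_M(\zeta)=(\tilde\xi,\tilde k)=\big(T-\xi_+-(2M+1)k_+,\ k_+\big),\qquad
R_M=\{\zeta\in Q:|\tilde\xi|\le2\xi_0\}.
\end{equation}
On $R_M$ we have $k_+=T/(2M+1)+O(1/T)$, so $|k_+-k_0|\le3\delta/4$ for large $T$.

For $\zeta\in R_M$, let tildes denote the sequences built from $F_M(\zeta)$. For $i=M+O(1)$, Lemma \ref{scat} and (\ref{t}) give $d_i=T/2+O(1)$ and
\[
t_{i+1}-t_i\approx\frac{T-k_+}2,\qquad
\tilde t_{i+1-2M}-\tilde t_{i-2M}\approx\frac{T+k_+}2,\qquad
\tilde d_{i-2M}\approx T-k_+-d_i .
\]
After a time shift of $\tilde t$, it follows that $\tilde t_{i-2M}\approx t_i+d_i$ and $\tilde t_{i-2M}+\tilde d_{i-2M}\approx t_{i+2}$. By (\ref{sch}), this says that
\[
\tilde s_{n-2M-1}\approx s_n,\qquad \tilde r_{n-2M-1}\approx r_n\qquad\text{for }n=M+O(1).
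\]
We fix the shift by requiring $\tilde s_{-M-1}=s_M$.

Use (\ref{sch}) for $-19\le n\le M$, and the shifted tilde sequences for $M<n\le2M+21$. Continue in both directions by $s_{n+2}=s_n+T$, $r_{n+2}=r_n+T$. The result is a schedule that depends continuously on $\zeta\in R_M$. It satisfies the matching conditions for all $n$ that are needed on the time interval $[0,s_{2M+2}]$. This interval has length $O(T^2)$.

\medskip\noindent{\bf Step 4. The return map.}
Let $\Gamma=\{z\in\Sigma_K:p_1=1/2,\ \ell_1+\ell_2<L/2\}$. Whenever $\ell_1+\ell_2<L/2$, Eq. (\ref{ode}) gives $\dot p_1<0$, so $\Gamma$ is transverse to the flow. In the same region $K$ increases strictly with $\ell_1+\ell_2$ when the amplitudes and $\ell_1/\ell_2$ are fixed. Thus $p_3$ and $\ell_1/\ell_2$ are coordinates on $\Gamma$. Define $z_T(\zeta)\in\Gamma$ by
\begin{equation}\label{chart}
p_3=\frac1{2+\e^{\beta X_0}},\qquad \frac{\ell_1}{\ell_2}=\e^{X_1}(2p_3)^{2/\beta}.
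\end{equation}

The map $\zeta\mapsto(X_0,X_1)$ is continuous. It is injective because $(X_0,X_1)$ determines the whole sequence. By invariance of domain, it is a homeomorphism of $\{|\xi|<3,\ |k-k_0|<1\}$ onto an open set. This map does not depend on $T$.

At $t=s_1=0$ we have $\sigma_1=1/2$ and $\sigma_2=(2+\e^{\beta X_0})^{-1}$. Up to factors $1+O(\varepsilon)$,
\[
\hat p=(1-\sigma_1,\ \sigma_1-\sigma_2,\ \sigma_2),\qquad
\hat p_1\hat p_2\hat p_3=\sigma_1(1-\sigma_1)\sigma_2(1-\sigma_2)\e^{-\beta\lambda_0},\qquad \hat\ell_3=L,
\]
\[
B_1B_2=\e^{\lambda_0-T},\qquad B_1/B_2=\e^{X_1-d_0},
\]
while $\hat\ell_1,\hat\ell_2$ are given by (d) and are $O(\e^{-T/2})$. So $(\hat p,\hat\ell)$ satisfies (\ref{chart}), and its value of $K$ is $(8S^3\e^{-L/2-T})^\beta$, both up to such factors. Consequently $z_T(\zeta)$ exists for large $T$, and its logarithmic coordinates are $\hat Z(0)+O(\varepsilon)$. In the same way, after relabelling, those of $z_T(F_M\zeta)$ are $\hat Z(s_{2M+2})+O(\varepsilon)$.

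Let $Z(t)$ be the true solution starting at $z_T(\zeta)$. We have $\int\sigma_n(1-\sigma_n)\,dt=1/\beta$ and $\int y(x_n)\,dt=L$. So, by (\ref{chi}), the integral over $[0,s_{2M+2}]$ of the Lipschitz factor in (\ref{lip}) is at most $C_1M$ for large $T$. Lemma \ref{app} and Gronwall's inequality give
\[
|Z(t)-\hat Z(t)|\le O(T^2\varepsilon)\,\e^{C_1M}
\]
as long as the left side is at most 1.

The constant $C_1$ does not depend on $k_0$, and $M\le T/k_0$. We now fix $k_0\ge8C_1/\mu$, large enough for Step 1. The error is then $O(T^2\e^{-\mu T/8})$ on the whole interval.

At time $s_{2M+2}$ the relabelled solution has $p_1=1/2+o(1)$ and $\dot p_1=-\beta/4+o(1)$. It therefore meets $\Gamma$ exactly once within time 1 of $s_{2M+2}$. The crossing time $\tau(\zeta)=s_{2M+2}+o(1)$ is continuous on $R_M$. The crossing point is $z_T(G\zeta)$, where
\begin{equation}\label{G}
G=F_M+o(1)\qquad\text{uniformly in $M$ and $\zeta\in R_M$, as }T\to\infty .
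\end{equation}

\medskip\noindent{\bf Step 5. Stretching.}
There are at least $cT$ admissible integers $M$. The sets $R_M$ are disjoint, because the values of $\tilde\xi$ for different $M$ differ by at least $2k_+>4\xi_0$.

Let $\mathcal C$ consist of the paths in $Q$ that join the two sides $\xi=\pm\xi_0$. By (\ref{sides}), along such a path $\tilde\xi$ takes values below $-cT$ and above $cT$. So the path has a subpath in $R_M$ on which $\tilde\xi$ runs between $-2\xi_0$ and $2\xi_0$. On this subpath $|\tilde k-k_0|\le3\delta/4$. By (\ref{G}), a shorter subpath is mapped by $G$ to a member of $\mathcal C$.

Lemma \ref{str} applies in the chart $z_T$, with $m\ge cT$ and $\tau_*=O(T^2)$. Since $T\sim|\ln K|/\beta$, Theorem \ref{main}(i) follows.\qed

\subsection{Three-peakon solutions of large period}
We prove Theorem \ref{main}(ii), which includes $b=3/2$. Fix $\beta\ne1,2$ and $0<K<1/27$. Here the positive constants $c,C$ do not depend on $L$. The value of $K$ bounds $p_j$, $\ell_j$ and $y_j$ from below.

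Label the peakons so that $\ell_3$ is the largest gap, and put
\[
D=\ell_1+\ell_2,\qquad \theta=\ell_1-\ell_2,\qquad E_j=\e^{-\ell_j}.
\]
By (\ref{J}) and (\ref{diff}), always $|\dot J|\le C\e^{-D}$. When $D\le L/4$, these formulas and (\ref{ode}) give
\begin{gather}
\dot J=\nu w\,\e^{-D}(E_2-E_1),\qquad c\le w\le C,\qquad \nu={\rm sgn}\big((\beta-1)(\beta-2)\big),\label{Jl}\\
\dot p_1\le-cE_1,\qquad \dot p_3\ge cE_2,\qquad \dot D=p_3-p_1+O(E_1+E_2).\label{mono}
\end{gather}
In particular $\int(E_1+E_2)\,dt\le C$ over any interval on which $D\le L/4$. Also $|\dot D|\le1$ and $|\dot\theta|\le2$.

When all gaps are large, the amplitudes are close to the roots of
\[
f_\alpha(v)=v^3-v^2+\alpha v-K,\qquad \alpha=J .
\]
The equation $f_\alpha(v)=0$ reads $\alpha=v(1-v)+K/v$. The right side has two positive critical points, given by $v^2(1-2v)=K$. For $\alpha$ in the open interval $I$ between the critical values there are three distinct positive roots $c_1>c_2>c_3$. As $\alpha$ increases, $c_2$ increases and $c_1,c_3$ decrease. Hence
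\[
\omega(\alpha)=\frac{c_1-c_2}{c_2-c_3}
\]
is strictly decreasing. Fix a compact interval $I_0\subset I$ and an interior point $\alpha_0$ of $I_0$.

\medskip\noindent{\bf Step 1. Triple collisions.}
Let $\Gamma=\{z\in\Sigma_K:p_1=p_3,\ D<L/8\}$, which is transverse to the flow by (\ref{mono}). For $z\in\Gamma$ put $J_\pm(z)=J(\varphi^{\pm L/8}z)$.

\begin{lemma}\label{col}
There are $\Theta,\delta>0$ such that the following holds for large $L$. If $z\in\Gamma$ and $J_-(z)\in I_0$, then $\min(\ell_1,\ell_2)\le C$ at $z$, and
\begin{equation}\label{grow}
D(t)\ge D(0)+c|t|-C\qquad(|t|\le L/8).
\end{equation}
If moreover $\theta(z)=\pm\Theta$, then $\pm\nu(J_+-J_-)\ge2\delta$.
\end{lemma}
\begin{proof}
For $|t|\le L/8$ we have $D\le L/4$, and $p_3-p_1$ has the sign of $t$. By (\ref{mono}), $D(t)\ge D(0)-C$. By (\ref{Jl}), $J$ then varies by at most $C\e^{-D(0)}$.

If both gaps were large at $t=0$, the polynomial $f_{J_-}$ would be close to $(v-p_1)^2(v-p_2)$. This is impossible for $J_-\in I_0$. So one gap is bounded. Then (\ref{mono}) gives $|p_3-p_1|\ge c$ for $|t|\ge1$, and (\ref{grow}) follows.

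Let $\theta(0)=\Theta$ be large, so that $\ell_2(0)\le C$. Then $\nu\dot J\ge0$ for $|t|\le\Theta/2$. The interval $|t|\le1$ contributes at least $c\,\e^{-D(0)}$ to $\nu(J_+-J_-)$. By (\ref{grow}), the times $|t|\ge\Theta/2$ contribute at most $C\e^{-D(0)-c\Theta/2}$ in absolute value. For a fixed large $\Theta$, the total is at least $c\,\e^{-\Theta}$. The case $\theta(0)=-\Theta$ is symmetric.
\end{proof}

Decrease $\delta$ so that $[\alpha_0-\delta,\alpha_0+\delta]\subset I_0$. The set
\[
Q=\{z\in\Gamma:|\theta|\le\Theta,\ J_-\in I_0\}
\]
is compact, and $D$ is bounded on it uniformly in $L$. Let $\mathcal C$ consist of the paths in $Q$ on which $J_+$ takes both values $\alpha_0\pm\delta$.

This family is nonempty. Consider the curve $p_1=p_3=v$, $\ell_1=\ell_2$ in $\Gamma$, with $v$ in a fixed compact subinterval of $\{v>0:v^2(1-2v)>K\}$. The symmetry $(x,t)\mapsto(-x,-t)$ gives $J_+=J_-$ on it. If the subinterval is nearly maximal, the gaps are large at the two ends of the curve. There $J_+$ is close to the two endpoints of $I$, so a piece of the curve belongs to $\mathcal C$.

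\medskip\noindent{\bf Step 2. The flight to the next triple collision.}
Choose distinct $\alpha_1,\alpha_2\in(\alpha_0-\delta,\alpha_0+\delta)$ at which $\omega$ is rational. Fix $i\in\{1,2\}$ and write $\omega(\alpha_i)=m/n$ in lowest terms. Call the motion of the three points $c_r(\alpha)s$ on $\mathbb R/\mathbb Z$ the \emph{free motion}. For $\alpha=\alpha_i$, its first triple point after $s=0$ is at $\tau_i=n/(c_2-c_3)>1$.

Let $W_i=[\tau_i-\frac1{20},\tau_i+\frac1{20}]$. Choose $\rho$ so small that the intervals $[\alpha_i-\rho,\alpha_i+\rho]$ are disjoint and lie in $(\alpha_0-\delta,\alpha_0+\delta)$. We also require the following for $0<|\alpha-\alpha_i|\le\rho$:
\begin{itemize}
\item the free motion has no triple point in $(0,\tau_i+\frac1{20}]$;
\item on $W_i$ the three points lie in an arc of length $1/16$;
\item each pair of points meets once in the interior of $W_i$.
\end{itemize}
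Put $R_i=\{z\in Q:|J_+(z)-\alpha_i|\le\rho\}$.

\begin{lemma}\label{fly}
For large $L$, the orbit of each $z\in R_i$ meets $\Gamma$ at exactly one time $\tau(z)\in LW_i$, and $\tau$ is continuous. Uniformly on $R_i$, the point $Gz=\varphi^{\tau(z)}z$ satisfies $J_-(Gz)=J_+(z)+o(1)$ as $L\to\infty$. If $J_+(z)=\alpha=\alpha_i\pm\rho$, then
\begin{equation}\label{tw}
\frac{\theta(Gz)}L=n-\frac{m+n}{1+\omega(\alpha)}+o(1).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider sequences $L\to\infty$, $z\in R_i$, with $J_+(z)\to\alpha$. Along a subsequence, the rescaled paths $(q_j(Ls)-q_1(0))/L$ converge locally uniformly to Lipschitz paths on $\mathbb R/\mathbb Z$ that start at 0. Let $s_*$ be their first triple point after 0. By (\ref{grow}), $s_*>1/8$. Since $|\dot J|\le C\e^{-D}$, we have $J(Ls)\to\alpha$ locally uniformly on $(0,s_*)$.

Near any $s\in(0,s_*)$ one peakon, say the third, stays at distance at least $cL$ from the other two. Then
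\[
\dot p_3=O(\e^{-cL}),\qquad \dot p_1=-\beta p_1p_2E_1+O(\e^{-cL}).
\]
Hence $\int E_1\,dt=O(1)$, and $E_1\to0$ in measure as a function of $s$. Along a further subsequence, $p_1$ converges almost everywhere to a nonincreasing function. The limiting amplitudes are almost everywhere a permutation of $c_1,c_2,c_3$, and they are the velocities of the limiting paths.

So, locally, $p_1$ jumps at most once. It can do so only when the first two paths meet, and these then exchange velocities. The unordered limiting configuration therefore follows the free motion up to $s_*$. Thus $s_*=\tau_i$ if $\alpha=\alpha_i$, and otherwise $s_*$ lies beyond $W_i$.

In both cases $D<L/8$ on $LW_i$; after a triple point this follows from $|\dot D|\le1$. By (\ref{mono}), $p_3-p_1$ has positive derivative on this interval. At the left end it tends to $c_3-c_1<0$. If $\alpha\ne\alpha_i$, it tends to $c_1-c_3>0$ at the right end.

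Let $\alpha=\alpha_i$, and suppose that $p_3-p_1\le0$ at the right end along a subsequence. Then (\ref{mono}) gives $D=o(L)$ on $L[\tau_i,\tau_i+\frac1{20}]$. There $E_1,E_2\to0$ in measure and the three limiting paths coincide. So all amplitudes tend to $1/3$ almost everywhere, which gives $K=1/27$, a contradiction.

We conclude that there is exactly one crossing. It is transverse and interior to $LW_i$, so $\tau$ is continuous. The number $\tau/L-1/8$ stays in a compact subset of $(0,s_*)$, and therefore $J_-(Gz)\to\alpha$.

Finally, for $\alpha\ne\alpha_i$ the limit of $p_3-p_1$ changes sign when the fastest and slowest points meet, at $s=(m+n)/(c_1-c_3)$. The remaining point is then at signed distance $(c_2-c_3)s-n$ from them. This distance is the limit of $-\theta/L$, which proves (\ref{tw}).
\end{proof}

\noindent{\bf Step 3. Stretching.}
A path in $\mathcal C$ has a subpath in $R_i$ on which $J_+$ runs between $\alpha_i-\rho$ and $\alpha_i+\rho$. The main term in (\ref{tw}) has opposite signs at its two ends. So, for large $L$, there is a shorter subpath on which $|\theta\circ G|\le\Theta$, with the values $-\Theta$ and $\Theta$ at its ends.

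On the image of this subpath, $J_-\in[\alpha_0-\delta,\alpha_0+\delta]$, so the image lies in $Q$. By Lemma \ref{col}, $J_+\ge\alpha_0+\delta$ at one end of the image and $J_+\le\alpha_0-\delta$ at the other. The image therefore belongs to $\mathcal C$. Lemma \ref{str}, with two sets and $\tau_*=O(L)$, proves Theorem \ref{main}(ii).\qed

\subsection{First integrals and $N$-peakon solutions}
We use two known results.
\begin{itemize}
\item[(A)] A smooth flow without rest points on a closed three-manifold, with positive topological entropy, has a hyperbolic periodic orbit with a transverse homoclinic orbit. It therefore has a Smale horseshoe. This is Katok's theorem \cite{Ka} in its version for flows \cite{LY,LS}.
\item[(B)] An analytic flow on a connected three-manifold with such a homoclinic orbit has no nonconstant analytic first integral \cite{Mo}. Indeed, an integral is constant on the unstable manifold, and infinitely many sheets of that manifold accumulate on one another.
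\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $b=2,3$, the function $J$ is conserved by (\ref{J}). Each $\Sigma_K$ contains a point with $p_1=p_2=p_3$ and with gaps not all equal. There the $y_j$ are not all equal, by (\ref{diff}). So the derivatives $\partial J/\partial p_j=(y_j^\beta+y_{j-1}^\beta)/3$ are not all equal, while the $\partial K/\partial p_j$ are. Thus $J$ is not constant on $\Sigma_K$. By (A) and (B), the entropy is zero.
\end{proof}

\begin{corollary}
Let $b>1$ and $b\ne2,3$. Let $L>0$ be arbitrary if $b\ne3/2$, and sufficiently large if $b=3/2$. Then the system (\ref{ode}) has a Smale horseshoe. Every real analytic first integral of (\ref{ode}) on $\{p_j>0,\ \ell_j>0,\ \sum\ell_j=L\}$ is a function of $P$ and $K$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} and (A), some $\Sigma_K$ carries a transverse homoclinic orbit. This orbit persists on the nearby level sets of $(P,K)$. By (B), an analytic integral $F$ is constant on each of them. Hence $dF\wedge dP\wedge dK=0$ on an open set, and by analyticity everywhere. Each level set of $(P,K)$ is a point or a regular connected sphere, so $F$ is constant on it.
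\end{proof}

\begin{corollary}
Let $b>1$, $b\notin\{3/2,2,3\}$, and let $N$ be a multiple of 3. For every $L>0$, the $N$-peakon system (\ref{N}), taken modulo translations, has a compact invariant set of positive entropy.
\end{corollary}
\begin{proof}
A three-peakon solution of period $3L/N$ is an $N$-peakon solution of period $L$. Apply Theorem \ref{main}(i).
\end{proof}

\section{Conclusions}
For $b>1$ and any $\kappa$, three periodic peakons distinguish the Camassa--Holm and Degasperis--Procesi equations from all other members of the family (\ref{pde}). In these two cases the three-peakon flow has a third analytic integral and zero entropy. In all other cases it is chaotic for large periods and has no such integral. For $b\neq3/2$ the same is true for every period.

The value $b=3/2$ is special because, after rescaling and a shift of the index, its recurrence (\ref{rec}) is that of $b=3$. The function $\Phi$ then vanishes identically, and we have not decided whether chaos occurs for every period. We have also not treated $b\le1$, values of $N$ not divisible by 3, or the question whether the chaotic set has positive volume.

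\end{document}
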